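\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Closing up twisted sutured field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews showed that the twisted sutured Floer homology of $\Sigma\times S^1$, with its contact elements, is a topological field theory of surfaces with boundary. We extend the theory to closed surfaces, and from products to all Seifert fibrations over them, and we compute it. For every nontrivial rank one local system $L$ on the base, the contact elements span a copy of $\Lambda^*H_1(\Sigma;L)$ in Heegaard Floer homology. For untwisted coefficients, an explicit sequence of integers decides which contact elements vanish. In particular, an invariant contact structure with nonempty dividing set on a circle bundle of Euler number $n$ has nonzero Ozsv\'ath--Szab\'o invariant exactly when $R_+$ and $R_-$ are connected and $n\ge|\chi(R_+)-\chi(R_-)|$.
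\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}\label{sec:overview}

The main theorem of Mathews' paper \cite{M14} says that the sutured Floer homology of $\Sigma\times S^1$, with coefficients in $\Z[H_1(\Sigma)]$, forms a \emph{twisted sutured quadrangulated field theory} (twisted SQFT). A surface is assigned a module, and a set of sutures on it is assigned the invariant of a contact structure. The surface must have boundary, the 3-manifold must be a product, and the elements are not computed. Here we remove the two restrictions and carry out the computation.

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Remove discs $D_1,\dots,D_r$, with $r\ge1$, to obtain $\Sigma^\circ$, with oriented boundary circles $\eta_i$. Let $f$ be the fibre of $\Sigma^\circ\times S^1$, and put
\[
Y=(\Sigma^\circ\times S^1)\cup T_1\cup\dots\cup T_r ,
\]
where $T_i$ is a solid torus with meridian $q_i\eta_i+p_if$ and $q_i\ge1$. We call $p_i/q_i$ its \emph{slope} and $\sum p_i/q_i$ the Euler number. Every closed oriented Seifert fibration over $\Sigma$ arises in this way.

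Fix a tight contact structure $\zeta_i$ on each $T_i$, with convex boundary divided by two fibres. Orient a meridian disc so that the fibres cross it positively. The relative Euler number of $\zeta_i$ on this disc has the form
\[
2a_i-(q_i-1),\qquad a_i\in\{0,\dots,q_i-1\}.
\]
A \emph{set of sutures} on $\Sigma$ is a multicurve $\Gamma$ dividing $\Sigma$ into positive and negative parts $R_+$ and $R_-$, and crossing each $D_i$ in a fixed cooriented diameter. Every nonempty dividing multicurve can be isotoped into this position. Write $e(\Gamma)=\chi(R_+)-\chi(R_-)$. The sutures determine an $S^1$-invariant contact structure on $\Sigma^\circ\times S^1$, and adding the $\zeta_i$ gives a contact structure $\xi_\Gamma$ on $Y$. This is the standard description of contact structures with a Legendrian fibre of twisting number zero; see \cite{Gi,Ho2}.

For coefficients, take any field $K$ and any character $\rho:H_2(Y)\to K^\times$. A curve $A\subset\Sigma^\circ$ gives a torus $\pm A\times S^1$, with a universal sign fixed in section \ref{sec:level}. So $\rho$ defines a rank one local system $L$ on $\Sigma$. Define
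\[
\tau(\Gamma)\in\Lambda^*H_1(\Sigma;L)
\]
to be the image of a generator of $\Lambda^{\rm top}H_1(R_+;L)$ if $H_0(R_+;L)\to H_0(\Sigma;L)$ is an isomorphism, and zero otherwise. We write $\doteq$ for equality up to units.

Finally, for an even integer $e$ with $|e|\le2g$, and $l\in\Z$, set
\begin{equation}\label{eq:d}
d_l=\sum_{i=1}^r\left\lfloor\frac{a_i+lp_i}{q_i}\right\rfloor+
\begin{cases}e&l\text{ odd},\\0&l\text{ even}.\end{cases}
\end{equation}
Call the sequence, and also $e$, \emph{neutral} if every $d_l$ is zero. Call it \emph{stable} if the first nonzero term of $d_1,d_2,\dots$ is positive and the first nonzero term of $d_{-1},d_{-2},\dots$ is negative. Otherwise call it \emph{unstable}. If either half of the sequence vanishes identically, then the Euler number is zero and the sequence is periodic, hence neutral.

\begin{thm}\label{thm:main}
For all $Y$, $\zeta_i$ and $\rho$ as above there is a linear map
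\[
\Phi:\Lambda^*H_1(\Sigma;L)\To\HF(-Y;\rho)
\]
such that $\Phi(\tau(\Gamma))\doteq c(\xi_\Gamma;\rho)$ for every set of sutures $\Gamma$. Moreover:
\begin{enumerate}
\item[(i)] If $L$ is nontrivial, then $\Phi$ is injective.
\item[(ii)] If $L$ is trivial, then the restriction of $\Phi$ to $\Lambda^{g-e/2}$ is injective for stable $e$ and zero for unstable $e$.
\item[(iii)] If $K=\Z_2$, $\tau(\Gamma)\neq0$ and $e(\Gamma)$ is neutral, then $\Phi(\tau(\Gamma))\ne0$.
\end{enumerate}
\end{thm}

Thus the twisted theory does not see the fibration at all, while the untwisted theory is very sensitive to it.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] If $L$ is nontrivial, then $c(\xi_\Gamma;\rho)\ne0$ if and only if $L$ is nontrivial on every component of $\Sigma\setminus\Gamma$.
\item[(ii)] With coefficients in $\Z$ or $\Z_2$, we have $c(\xi_\Gamma)\ne0$ if and only if $R_+$ and $R_-$ are connected and $e(\Gamma)$ is stable or neutral. On a circle bundle of Euler number $n$, the last condition is $n\ge|e(\Gamma)|$.
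\end{enumerate}
\end{cor}

One case is left incomplete. When $L$ is trivial and $e$ is neutral, which requires Euler number zero, we do not determine the whole kernel of $\Phi$, nor vanishing over fields other than $\Z_2$.

\subsection{What this paper does}

The first task is to identify the suture elements on a surface with boundary. The untwisted theory is due to Honda--Kazez--Mati\'c \cite{HKM}. Fink \cite{Fi} built a model for it from $\Lambda^*H_1(\Sigma,V_+)$, proved that the two agree mod 2, and asked for a twisted analogue. We adapt his construction, including his use of interior products. To compare it with Floer homology we must control the units in bypass relations; Mathews \cite{M11} did this for signs in the untwisted theory.

The second task is to fill in the boundary. Filling creates relations, and these give the map $\Phi$. Several vanishing theorems were known here. Massot \cite{Mas} proved that sutures isolating a region have zero invariant over $\Z$, deduced vanishing on closed Seifert manifolds, and computed the invariants on $T^3$. Ghiggini--Honda \cite{GH} found the effect of Giroux torsion on twisted invariants. Wendl \cite{We} and Lisi--Van Horn-Morris--Wendl \cite{LVW} proved vanishing theorems in embedded contact homology in the presence of planar torsion.

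The main task is to find all the remaining relations. Lisca--Stipsicz \cite{LS1} proved nonvanishing for Honda's virtually overtwisted structures on circle bundles, and we use their surgery in genus one as a starting point. Hedden--Plamenevskaya \cite{HP} and Conway \cite{Co} studied surgeries on bindings of open books. For $g\ge1$, $r=1$, $a_1=0$ and $e=2g$, our test reduces to Conway's bound $p_1/q_1>2g-1$. Over the sphere, nonvanishing has been studied through the plumbing algorithm of Ozsv\'ath--Szab\'o by Lisca--Stipsicz \cite{LS2}, Matkovi\v c \cite{Mat} and Cavallo--Matkovi\v c \cite{CM}. Corollary \ref{cor:main} gives a necessary and sufficient condition in every genus.

Our method is to vary the Euler number. Sequences like (\ref{eq:d}) appear in the calculation of the Floer groups of Seifert manifolds by a mapping cone \cite{OSrat}, and Mark--Tosun \cite{MT} located the invariants of positive contact surgeries in such cones. We locate $c(\xi_\Gamma)$ by observing that it stays in a single spin-c structure as the Euler number decreases, which very few elements do. For nontrivial $L$, we reduce to finite fields, where the twisting can be concentrated on one handle of $\Sigma$. A fibre sum then reduces the problem to the untwisted case.

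\subsection{Structure of this paper}

Section \ref{sec:sqft} computes twisted SQFT on surfaces with boundary. Section \ref{sec:closing} constructs $\Phi$ and gives two ways to bound its rank from below. Section \ref{sec:euler} treats trivial local systems. Section \ref{sec:final} treats nontrivial ones and completes the proofs.

\section{Twisted SQFT}\label{sec:sqft}

\subsection{Previous work and background}

In this section surfaces are connected and have nonempty boundary. We use the language of \cite{M12,M14}.

An \emph{occupied surface} $(\Sigma,V)$ has vertices $V=V_+\sqcup V_-$ alternating in sign around every boundary circle. Sutures end once on each boundary edge, and $V_\pm\subset R_\pm$. They are \emph{trivial} if they contain a contractible loop, and \emph{confining} if some complementary region misses $\partial\Sigma$. The \emph{vacuum} is the disc with two vertices.

A \emph{quadrangulation} cuts $\Sigma$ into $I=|V_+|-\chi(\Sigma)$ squares along arcs joining vertices of opposite sign. A square has two \emph{basic} sets of sutures, of Euler class $\pm1$. Sutures are basic for a quadrangulation if they are basic on each square. The diagonals joining the positive vertices of the squares form a graph onto which $\Sigma$ retracts \cite{M14}. Any two quadrangulations are related by \emph{diagonal slides}, each changing the common edge of two squares within the hexagon they form. Any nonconfining sutures are basic for some quadrangulation \cite{M12}.

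A \emph{decorated morphism} is a map of occupied surfaces which is an embedding on the interior, together with sutures $\Gamma_c$ on the complement. After an isotopy its image lies in the interior of the target. Examples include gluing two boundary edges. This is called a \emph{zip} if they form a whole boundary circle, a \emph{fold} if they are otherwise consecutive, and a \emph{standard gluing} if they are not consecutive.

We need the following consequences of \cite[Theorem 1.1 and section 2.5]{M14}. The $\Z[H_1(\Sigma)]$-modules $\V(\Sigma,V)=SFH(-\Sigma\times S^1,-V\times S^1)$ are graded, the contact elements $c(\Gamma)$ are defined up to units and have degree $e(\Gamma)$, and:
\begin{enumerate}
\item[(P1)] The basic sutures of any quadrangulation give a basis. On the vacuum, the single arc gives a basis.
\item[(P2)] A decorated morphism $\phi$ gives a graded map $\D_\phi$, linear over the induced map of group rings, with $\D_\phi c(\Gamma)\doteq c(\Gamma\cup\Gamma_c)$.
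\item[(P3)] Trivial sutures have $c(\Gamma)=0$.
\item[(P4)] The elements of a bypass triple have representatives summing to zero.
\end{enumerate}
For graded maps, $\doteq$ will allow a separate unit in each degree.

\subsection{An exterior model}

Let $L$ be a rank one local system on $\Sigma$ over a commutative ring. The module $E=H_1(\Sigma,V_+;L)$ is free, with basis the positive diagonals of any quadrangulation. Give $\Lambda^kE$ degree $I-2k$.

For a point $w$ in a finite set $X$, taking the boundary at $w$ is a linear functional $\partial_w$ on $H_1(\Sigma,X;L)$, defined up to a unit. Write $\iota_w$ for contraction with $\partial_w$, and $\iota_W=\prod_{w\in W}\iota_w$.

Given sutures $\Gamma$, choose a finite set $W$ in the interior of $R_+$ so that $V_+\cup W$ meets every component of $R_+$. Then $H_1(R_+,V_+\cup W;L)$ is free. Let $\Omega$ be the image in $\Lambda^*H_1(\Sigma,V_+\cup W;L)$ of a generator of its top exterior power, and put
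\[
\tau(\Gamma)=\iota_W\Omega .
\]
The map $(\partial_w)_{w\in W}$ on $H_1(\Sigma,V_+\cup W;L)$ is onto with kernel $E$, so $\tau(\Gamma)\in\Lambda^kE$. Here $k=|V_+|-\chi(R_+)$, so the degree is $e(\Gamma)$. Adding a point $w$ to $W$ multiplies $\Omega$ by a path ending at $w$, and $\iota_w$ removes this path again. So $\tau(\Gamma)$ is well defined up to units. The construction commutes with change of rings.

For $m\in\Z$, let $L_m$ be the local system over $\Z[H_1(\Sigma)]$ with holonomy $e^{mA}$ around a class $A$.

\begin{lem}
For each $m$, the modules $\Lambda^*H_1(\Sigma,V_+;L_m)$ and the elements $\tau(\Gamma)$ satisfy (P1)--(P4).
\end{lem}

\begin{proof}
For basic sutures, $\tau(\Gamma)$ is the product of the diagonals of the negative squares. This gives (P1).

For (P2), let $\phi$ embed $\Sigma$ in the interior of $(\Sigma',V')$. Identify $\phi^*L_m$ with the extension of scalars of $L_m$. Choose $W_c$ and $\Omega_c$ as above for the sutures on the complement, whose positive vertices are $V'_+\cup\phi(V_+)$. Set
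\[
\D'_\phi(z)=\iota_{\phi(V_+)\cup W_c}(\phi_*z\wedge\Omega_c).
\]
The positive parts of $\Gamma$ and $\Gamma_c$ meet in arcs, each containing one point of $\phi(V_+)$. By Mayer--Vietoris, the first homology of their union, relative to all the marked points, is the direct sum of those of the two parts. Hence $\D'_\phi\tau(\Gamma)\doteq\tau(\Gamma\cup\Gamma_c)$.

On the vacuum, an arc together with one loop has $k=\pm1$, while $E=0$. On the hexagon, the bypass triple gives the three arcs joining the positive vertices in pairs. Now (P3) and (P4) follow from (P2).
\end{proof}

\begin{prop}\label{prop:model}
Let $(\V,c)$ satisfy (P1)--(P4). There is an integer $m$ such that, for every connected $(\Sigma,V)$, there is a graded isomorphism
\[
\Theta:\V(\Sigma,V)\To\Lambda^*H_1(\Sigma,V_+;L_m)
\]
with $\Theta c(\Gamma)\doteq\tau(\Gamma)$ for all $\Gamma$.
\end{prop}

We say that $\Theta$ \emph{matches} $\Gamma$ if $\Theta c(\Gamma)\doteq\tau(\Gamma)$. We prove the proposition for discs, then for nonconfining sutures on annuli, and then in general.

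\subsection{Hops}

An internal edge $a$ of a quadrangulation separates two distinct squares, since gluing a square to itself would produce an interior vertex or a M\"obius band. Take basic sutures with opposite signs on these squares, and the basic sutures with the two signs exchanged. They belong to a bypass triple in the hexagon. We call its third member, which crosses $a$ three times, a \emph{hop across $a$}. By (P4) its element is $x+\alpha y$, where $x,y$ are the two basis elements and $\alpha$ is a unit.

In each degree, the basic sutures and the hops are the vertices and edges of a graph. This \emph{hop graph} is connected, because the dual graph of the quadrangulation is connected.

\begin{lem}\label{lem:unique}
Let $F,F'$ be maps from $\V(\Sigma,V)$ to a free module, linear over the same ring homomorphism. Suppose they agree up to units on each basic element and each hop of some quadrangulation, and that $F$ sends the basic elements to independent vectors. Then $F\doteq F'$.
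\end{lem}

\begin{proof}
Write $F'x=u_xFx$ for each basis element $x$. A hop joining $x$ to $y$ forces $u_x=u_y$.
\end{proof}

Suppose two hops take place in hexagons with no square in common. They involve four basis elements $x_{ij}$ and four hops
\[
x_{00}+\alpha x_{10},\quad x_{01}+\alpha'x_{11},\quad x_{00}+\beta x_{01},\quad x_{10}+\beta'x_{11}.
\]
Consider the \emph{double hop}, with the third set of sutures in both hexagons. Expanding it by (P4) in either hexagon shows that its element is
\begin{equation}\label{eq:double}
x_{00}+\alpha x_{10}+\beta x_{01}+\alpha\beta'x_{11},\qquad\text{and that}\qquad\alpha\beta'=\beta\alpha'.
\end{equation}

A standard gluing carries a basis to a basis in both theories. So an isomorphism $\Theta$ can be \emph{transported} along standard gluings by extension of scalars. The result matches the images of all previously matched sutures.

\subsection{Discs and annuli}

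\begin{lem}\label{lem:disc}
On a disc there is an isomorphism $\Theta$ matching all sutures.
\end{lem}

\begin{proof}
Here the ring is $\Z$ and $m$ is irrelevant. Take the quadrangulation by a straight row of squares. Its hop graph in each degree is the graph of Young diagrams in a rectangle, with an edge for adding a box. The cycles of this graph are generated by the 4-cycles which add two boxes in either order. Both theories satisfy (\ref{eq:double}). We can therefore choose signs so that $\Theta$ matches all basic sutures and all hops.

Sutures with a closed component are trivial, so let $\Gamma$ be a chord diagram. Draw it so that each chord meets each internal edge at most once, and induct on the total number of intersections. Each edge is met an odd number of times. If all are met once, or one is met three times and the rest once, then $\Gamma$ is basic or a hop.

Otherwise there are two attaching arcs, lying along internal edges, which meet different triples of chords. This is clear if some edge is met at least five times. If not, two edges are met three times. Suppose they meet the same three chords. Then both internal edges of any square between them meet exactly these chords. The chord starting at the top of that square must then end at its bottom, and so cross the three chords, which is impossible.

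The two attaching arcs give bypass triples $\{\Gamma,\Gamma_1,\Gamma_2\}$ and $\{\Gamma,\Gamma_3,\Gamma_4\}$. Each $\Gamma_i$ is a chord diagram with fewer intersections. It differs from $\Gamma$ in exactly the three chords concerned, so the $\Gamma_i$ are distinct. Choose signs of $\tau_i=\tau(\Gamma_i)$ so that
\[
\tau(\Gamma)=\tau_1+\tau_2=\tau_3+\tau_4 .
\]
If $\Gamma$ is not matched, then induction and (P4) give $\Theta c(\Gamma)=\pm(\tau_1-\tau_2)=\pm(\tau_3-\tau_4)$. Hence $\tau_1$ equals $\tau_3$ or $\tau_4$. But $\tau_i$ determines the subspace $H_1(R_+,V_+)\subset\widetilde H_0(V_+)$, hence the partition of $V_+$ by positive regions, hence $\Gamma_i$. This is a contradiction.
\end{proof}

We now define $m$. Let $A_0$ be the annulus with two vertices on each boundary circle, cut into two squares by disjoint arcs with no common endpoints. Write $\Z[H_1(A_0)]=\Z[t^{\pm1}]$. In degree zero there are two basis elements $x,y$ and two hops $x+\alpha y$ and $x+\beta y$. The ratio $\beta/\alpha=\pm t^k$ does not depend on the choice of representatives.

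Zipping up one boundary circle turns both basic sets of sutures into the vacuum arc, and makes both hops trivial. Hence $\alpha$ and $\beta$ agree at $t=1$, and $\beta/\alpha=t^k$. In the exterior model, $x$ and $y$ are two arcs forming the core of $A_0$, and the hops are their concatenations at the two ends. So the ratio there is $t^m$, for a suitable orientation of the core. Choose $m$ so that the two ratios agree.

\begin{lem}\label{lem:annulus}
On any occupied annulus $A$ there is an isomorphism $\Theta$ matching all nonconfining sutures.
\end{lem}

\begin{proof}
Call an edge of a quadrangulation \emph{spanning} if it joins the two boundary circles. The spanning edges form the cycle of the dual graph, so there are at least two. Cutting along a spanning edge $a$ gives a disc $D$. Transporting lemma \ref{lem:disc} gives an isomorphism $\Theta_a$ matching all sutures which cross $a$ once.

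We claim that if $\Theta_a$ matches one hop across $a$, then it matches every hop across $a$ of the same degree, for every quadrangulation containing $a$.

Attach a square to each copy of $a$ in $\partial D$, obtaining a disc $D'$. Glue the three free edges of one new square to those of the other. This defines a morphism $\psi:D'\to A$. By (P1), $\V(D')$ is a sum of four copies $U_{\pm\pm}$ of $\V(D)$, according to the signs on the new squares. Under $\psi$, equal signs produce a contractible loop, and opposite signs produce a single strand crossing $a$. Compare the maps
\[
F=\Theta_a\D_\psi,\qquad F'=\D'_\psi\Theta_{D'} .
\]
Both vanish on $U_{++}$ and $U_{--}$. By lemma \ref{lem:unique}, in a given degree there are units $u,u'$ with $F=uF'$ on $U_{+-}$ and $F=u'F'$ on $U_{-+}$. A hop $\Gamma$ across $a$ is the image of a double hop on $D'$. By (\ref{eq:double}),
\[
\tau(\Gamma)\doteq X+X',\qquad\Theta_ac(\Gamma)\doteq uX+u'X',
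\]
where $X,X'$ represent the two basic sets of sutures joined by $\Gamma$. So $\Gamma$ is matched exactly when $u=u'$. This proves the claim.

Call $a$ \emph{good} if $\Theta_a$ matches all hops of all quadrangulations containing $a$. We can build $A$ from $A_0$ by successively attaching squares along single edges. Let $a,b$ be the internal edges of $A_0$. In each degree containing a hop, choose basic sutures on the attached squares of that total Euler class. By (P2), the two hops in $A_0$ still have the same ratio in both theories. Since $\Theta_a$ matches the hop across $b$, it matches the hop across $a$. By the claim, $a$ is good.

Suppose $a$ is good and $b$ is another spanning edge of a quadrangulation containing $a$. Lemma \ref{lem:unique}, applied to the disc obtained by cutting along $b$, gives $\Theta_b\doteq\Theta_a$. By the claim, $b$ is good too. Every diagonal slide retains a spanning edge. So all the $\Theta_a$ agree up to units, and they match the basic sutures of every quadrangulation.
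\end{proof}

\subsection{General surfaces}\label{sec:level}

\begin{proof}[Proof of proposition \ref{prop:model}]
We may assume $\Sigma$ is not a disc. Take a quadrangulation $Q$ and a maximal tree $T$ in its dual graph. Gluing the squares along $T$ gives a disc, from which we transport an isomorphism $\Theta_{Q,T}$.

For an internal edge $a\notin T$, gluing along $T\cup\{a\}$ gives an annulus. By lemma \ref{lem:unique}, the isomorphism transported from this annulus agrees with $\Theta_{Q,T}$ up to units. Hops are nonconfining, so $\Theta_{Q,T}$ matches all hops of $Q$. It is therefore independent of $T$ up to units. Given a diagonal slide, choose $T$ to contain the edge being changed; the disc is then the same before and after. We obtain one isomorphism $\Theta$ matching all nonconfining sutures.

Next consider a fold $\phi:\Sigma'\to\Sigma$ which swallows the vertex $w$. Write $\Sigma'=\Sigma''\cup S$, where $S$ is a square attached along one edge and $w$ is a free vertex of $S$. The two basic sets of sutures on $S$ split $\V(\Sigma')$ into two copies of $\V(\Sigma'')$. If the sutures on $S$ cut off $w$, folding makes them trivial, so $\Theta\D_\phi$ and $\D'_\phi\Theta$ both vanish on that copy. For the other choice, inclusion followed by folding acts on sutures as a homeomorphism $\Sigma''\to\Sigma$, so lemma \ref{lem:unique} applies. Hence $\Theta\D_\phi\doteq\D'_\phi\Theta$, and folds take matched sutures to matched sutures.

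Finally, given any $\Gamma$, slit $\Sigma$ along an embedded path which starts at a vertex, is transverse to $\Gamma$, visits every region and ends in the interior. The sutures become nonconfining. Closing the slit from its tip is a sequence of folds, so $\Gamma$ is matched.
\end{proof}

\begin{lem}\label{lem:level}
For sutured Floer homology, $m=\pm1$.
\end{lem}

\begin{proof}
Inserting a positive annulus along a curve $A\subset R_-$ multiplies $\tau(\Gamma)$ by $e^{mA}-1$, directly from the definition. Do this on a punctured torus, to pass from two parallel dividing curves on $T^2$ to four. Apply the gluing map to $\HF(-T^3)$, recalled in (F1) below. The two contact structures on $T^3$ differ by a full Lutz twist. Take coefficients in $\Z[t^{\pm1}]$, where $t$ corresponds to $A\times S^1$. By \cite[Theorem 2 and Proposition 9]{GH}, their invariants are non-torsion and differ by the factor $t-1$. So $t^m-1\doteq t-1$.
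\end{proof}

We fix the sign in the identification $H_1(\Sigma)\cong H_2(\Sigma\times S^1)$ so that $m=1$.

Our restriction to connected surfaces has a reason. For a disconnected surface, the units in the axioms of \cite{M14} must be allowed to depend on the Euler class of each component. Indeed, gluing two squares into $A_0$ factors through a hexagon in two ways, so a single unit in total degree zero would force $\beta/\alpha=\pm1$ and $m=0$. This issue does not affect (P1)--(P4).

\section{Closing up the surface}\label{sec:closing}

We return to the notation of section \ref{sec:overview}. Except in statements about rank, we also allow $K=\Z$ with $\rho$ trivial.

\subsection{Background: contact invariants and surgery}

Every character of $H_2(Y)$ is given by intersection with a 1-cycle $\omega$ with coefficients in $K^\times$. If we do surgery away from $\omega$, then $\omega$ and $\omega\times[0,1]$ define characters on the new manifold and on the cobordism. We often omit the coefficients from the notation. We use the following results.

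\begin{enumerate}
\item[(F1)] \emph{Gluing} \cite[Theorem 12 and Lemma 10]{GH}. The structures $\zeta_i$ induce a map $\V(\Sigma^\circ,V)\to\HF(-Y;\rho)$, linear over the map of coefficient rings, which takes contact elements to contact elements.
\item[(F2)] \emph{Legendrian surgery} \cite[Theorem 3.6]{GV}. Let $W$ be a Legendrian surgery cobordism from $(Y,\xi)$ to $(Y',\xi')$, with a character of $H_2(W)$. The map $\HF(-Y')\to\HF(-Y)$ of the canonical spin-c structure takes $c(\xi')$ to $c(\xi)$, up to units. The maps of the other spin-c structures take it to zero. In particular, their sum preserves contact elements and is determined by the smooth cobordism.
\item[(F3)] \emph{Connected sums} \cite{OSprop,OScon}. Over a field, $\HF$ and the contact invariant are multiplicative under connected sum. Also $\HF(S^1\times S^2;\rho)=0$ for nontrivial $\rho$.
\item[(F4)] \emph{The exact triangle} \cite[section 9]{OSprop}, \cite[Theorem 3.1]{AP}. The surgery exact triangle holds with coefficients twisted by a cycle $\omega$ in the knot complement. Its maps are sums over spin-c structures of cobordism maps, with unit coefficients. (In \cite{AP} the weights lie in a Novikov field; the proof uses only the position of the cycle.)
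\end{enumerate}

\subsection{The map $\Phi$}

\begin{prop}\label{prop:Phi}
There is a linear map $\Phi:\Lambda^*H_1(\Sigma;L)\to\HF(-Y;\rho)$ with $\Phi\tau(\Gamma)\doteq c(\xi_\Gamma)$ for all $\Gamma$. The elements $\tau(\Gamma)$ span its domain.
\end{prop}

\begin{proof}
Let $v_i$ be the positive vertex on $\eta_i$, let $E=H_1(\Sigma^\circ,V_+;L)$, and write $\Gamma^\circ=\Gamma\cap\Sigma^\circ$. By proposition \ref{prop:model}, lemma \ref{lem:level} and (F1), there is a linear map $\Psi:\Lambda^*E\to\HF(-Y;\rho)$ with $\Psi\tau(\Gamma^\circ)\doteq c(\xi_\Gamma)$. As $L$ is trivial around $\eta_i$, this circle defines a class $\eta_i\in H_1(\Sigma^\circ;L)\subset E$.

Insert a collar at $\eta_i$ whose sutures are two boundary-parallel arcs, one at each end. There are two ways to do so. If the arcs cut off the positive vertices, then the old vertex $v_i$ becomes an interior marked point, and $\tau(\Gamma^\circ)$ becomes $\iota_{v_i}\tau(\Gamma^\circ)$. If they cut off the negative vertices, then $R_+$ gains the loop $\eta_i$, and $\tau(\Gamma^\circ)$ becomes $\eta_i\wedge\tau(\Gamma^\circ)$.

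In either case the contact structure over the collar has twisting $\pi$, and so contains convex tori of every slope \cite[section 5]{Ho1}. The torus whose slope is that of the meridian of $T_i$ gives an overtwisted disc in $Y$. Since suture elements span $\Lambda^*E$, we conclude that
\begin{equation}\label{eq:kill}
\Psi\circ\iota_{v_i}=0,\qquad\Psi\circ(\eta_i\wedge\,\cdot\,)=0 .
\end{equation}

Put $U=V_+$ if $L$ is nontrivial, and $U=V_+\setminus\{v_1\}$ if it is trivial. The map $(\partial_v)_{v\in U}:E\to K^U$ is onto with kernel $H_1(\Sigma^\circ;L)$. Therefore $\iota_U$ maps $\Lambda^*E$ onto $\Lambda^*H_1(\Sigma^\circ;L)$, with kernel the sum of the images of the $\iota_v$ for $v\in U$. Also $H_1(\Sigma;L)$ is the quotient of $H_1(\Sigma^\circ;L)$ by the $\eta_i$. By (\ref{eq:kill}), $\Psi$ factors through the surjection
\[
\Lambda^*E\stackrel{\iota_U}{\To}\Lambda^*H_1(\Sigma^\circ;L)\To\Lambda^*H_1(\Sigma;L).
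\]
This defines $\Phi$.

It remains to compute $\iota_U\tau(\Gamma^\circ)=\iota_{U\cup W}\Omega$. The boundary map $H_1(R_+,V_+\cup W;L)\to K^{U\cup W}$ has kernel $H_1(R_+;L)$. If $H_0(R_+;L)\to H_0(\Sigma;L)$ is an isomorphism, then this boundary map is onto, and the contraction generates $\Lambda^{\rm top}H_1(R_+;L)$. Otherwise the functionals are dependent, and the contraction is zero. So the image of $\tau(\Gamma^\circ)$ is $\tau(\Gamma)$.
\end{proof}

\begin{lem}\label{lem:tau}
For nontrivial $L$, we have $\tau(\Gamma)\ne0$ if and only if $L$ is nontrivial on every component of $\Sigma\setminus\Gamma$. For trivial $L$, we have $\tau(\Gamma)\ne0$ if and only if $R_+$ and $R_-$ are connected, and then $\tau(\Gamma)\in\Lambda^{g-e(\Gamma)/2}$.
\end{lem}

\begin{proof}
The condition on $R_+$ is the condition on $H_0$ in the definition. Given this, $\tau(\Gamma)\ne0$ exactly when $H_1(R_+;L)\to H_1(\Sigma;L)$ is injective. This holds exactly when $H_2(\Sigma;L)\to H_2(R_-,\partial R_-;L)$ is onto, which is the condition on $R_-$. For connected $R_+$ we have $b_1(R_+)=1-\chi(R_+)=g-e(\Gamma)/2$.
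\end{proof}

\subsection{Surgeries and fibre sums}

The rank of $\Phi$ is the dimension of the span of the $c(\xi_\Gamma)$. Adding a disc of slope $0$ changes neither $Y$ nor this family of contact structures. If all slopes are integers, the $\zeta_i$ are unique and $Y$ is the circle bundle $Y_{g,n}$ of Euler number $n=\sum p_i$. In that case $\xi_\Gamma$ is the invariant contact structure with dividing set $\Gamma$, which is unique up to isotopy \cite{Gi}.

\begin{lem}\label{lem:surgery}
Let $n\le\sum\fl{p_i/q_i}$, and take coefficients given by a cycle in $\Sigma^\circ\times S^1$. There is a linear map $\HF(-Y)\to\HF(-Y_{g,n})$ taking $c(\xi_\Gamma)$ to $c(\xi_\Gamma)$, up to units, for all $\Gamma$.
\end{lem}

\begin{proof}
Write $n=\sum n_i$ with integers $n_i\le p_i/q_i$. The solid torus of slope $n_i$ is a standard neighbourhood of a Legendrian fibre. Contact $\kappa$-surgery on this fibre changes the slope to $n_i-1/\kappa$. So $\zeta_i$ is obtained by a negative contact surgery, or by no surgery. Every negative contact surgery is Legendrian surgery on a link in the solid torus \cite{DG}. The link does not depend on $\Gamma$, so (F2) applies.
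\end{proof}

Take two such manifolds $Y',Y''$, each with a disc of slope $0$. Removing the solid tori over these discs and gluing gives the \emph{fibre sum} $Y$ over $\Sigma'\#\Sigma''$. We glue so that sutures $\Gamma',\Gamma''$ join into sutures $\Gamma'\#\Gamma''$, with positive regions joined to positive regions. Euler numbers add.

\begin{lem}\label{lem:sum}
Take coefficients in a field, given by cycles away from the gluing region. There is a linear map $\HF(-Y)\to\HF(-Y')\otimes\HF(-Y'')$ taking $c(\xi_{\Gamma'\#\Gamma''})$ to $c(\xi_{\Gamma'})\otimes c(\xi_{\Gamma''})$, up to units, for all $\Gamma',\Gamma''$.
\end{lem}

\begin{proof}
Each removed solid torus has coordinates with contact form $dz+u\,d\theta$, where $\theta$ runs along the fibre and $R_+=\{u\ge0\}$. Gluing the boundaries by $z\mapsto-z$ is Avdek's Liouville connect sum along the annuli $\{z=0\}$. It is $S^1$-equivariant, so the result is $\xi_{\Gamma'\#\Gamma''}$. By \cite[Theorem 1.8]{Av}, it is obtained by attaching a Weinstein 1-handle and a Weinstein 2-handle, neither depending on the sutures. Apply (F2) and (F3).
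\end{proof}

\section{Varying the Euler number}\label{sec:euler}

In this section $L$ is trivial. Add a disc $D_0$ of integer slope $n$. This gives manifolds $Y_n$ with $Y_0=Y$, and contact structures $\xi^n_\Gamma$. The structure $\xi^{n+1}_\Gamma$ is obtained from $\xi^n_\Gamma$ by Legendrian surgery on the core of $T_0$.

Let $M$ be the complement of $T_0$, and represent $\rho$ by a cycle in $M$. If $Y_n$ has nonzero Euler number, then $H_2(Y_n)$ is spanned by vertical tori, so the character on $Y_n$ is trivial.

\subsection{The surgery formula}

Let $f_i$ be the core of $T_i$. The fibres generate a subgroup
\[
H=\langle f,f_1,\dots,f_r\mid q_if_i=f\rangle\subset H_1(M),
\]
and the meridian of $T_0$ is the class $\lambda_n=nf+\sum p_if_i$. Every $x\in H$ can be written uniquely as
\[
x=\fl{x}f+\sum k_if_i,\qquad\fl x\in\Z,\quad0\le k_i<q_i .
\]
Let $\deg:H\to\Q$ be the homomorphism with $\deg f=1$.

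Filling $M$ along the fibre gives a connected sum $Z$ of $2g$ copies of $S^1\times S^2$ and lens spaces of orders $q_i$. The core of this filling is the connected sum of the genus $g$ Borromean knot with a core of a Heegaard solid torus in each lens space. Surgery on it gives a 2-handle cobordism $W_n$ from $-Z$ to $-Y_n$. We recall the calculation of Ozsv\'ath--Szab\'o for this knot, from \cite[section 9]{OSknot} and \cite[Theorem 6.1 and section 10]{OSrat}.

The group $\HF(-Z)$ has one summand for each element of $H/\langle f\rangle$. Each is a copy of $B=\bigoplus_{|j|\le g}B^j$, where $B^j$ is free of rank $\binom{2g}{g+j}$ and $j$ is the Maslov grading up to a shift. The spin-c structures on $W_n$ which are torsion on $Z$ are labelled affinely by $x\in H$. They restrict to the classes of $x$ in $H/\langle f\rangle$ and $H/\langle\lambda_n\rangle$. If $S_n$ is the rational class of a capped Seifert surface running once over the handle, then
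\begin{equation}\label{eq:c1}
\langle c_1(x),S_n\rangle+S_n\cdot S_n=2\deg x+\text{a constant independent of $x$ and $n$}.
\end{equation}
Write $G^n_x:B_x\to\HF(-Y_n)$ for the corresponding map, where $B_x$ is a copy of $B$.

The knot complex has zero differential. Each lens space factor has one generator in each of $q_i$ consecutive relative spin-c structures. Consequently, for large $n$, the group $\HF(-Y_n)$ is the homology of the cone of $v+h:\bigoplus_xA_x\to\bigoplus_xB_x$. Here $A_x$ is also a copy of $B$, and
\begin{equation}\label{eq:cone}
\begin{aligned}
v&:A^j_x\to B^j_x&&\text{is an isomorphism for }j\le\fl x,\\
h&:A^j_x\to B^{-j}_{x-\lambda_n}&&\text{is an isomorphism for }j\ge\fl x .
\end{aligned}
\end{equation}
The maps are zero for the other values of $j$. The map $G^n_x$ is induced by the inclusion of $B_x$ in the cone; see \cite[Theorem 1.1]{OSint}, \cite[Theorem 4.1]{OSrat} and \cite{MT}. We use this description only for large $n$.

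By (F4) there is an exact sequence
\[
\HF(-Z)\To\HF(-Y_{n+1})\stackrel{F}{\To}\HF(-Y_n).
\]
By (F2), $Fc(\xi^{n+1}_\Gamma)\doteq c(\xi^n_\Gamma)$. Rescale the $G^{n+1}_x$ by units so that the first map is their sum. Then
\begin{equation}\label{eq:blowup}
F\circ G^{n+1}_x=u_xG^n_x-u_{x+f}G^n_{x+f}
\end{equation}
for some units $u_x$.

To see this, note that the composite cobordism is $W_n\#\overline{\mathbb{CP}}{}^2$, with $S_{n+1}=S_n+\mathcal E$ for the exceptional class $\mathcal E$. By the composition and blow-up formulas \cite{OStri}, only spin-c structures with $\langle c_1,\mathcal E\rangle=\pm1$ contribute. By (\ref{eq:c1}), those extending $x$ restrict to $x$ and $x+f$ on $W_n$. The signs in the exact triangle are chosen so that the two contributions to each $G^n_x$ cancel \cite[section 9]{OSprop}. This gives (\ref{eq:blowup}).

\subsection{Relations between the cobordism maps}

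Call the summand $B^j_x$ \emph{dead at level $n$} if
\[
j<\fl x\qquad\text{or}\qquad j<-\fl{x+\lambda_n},
\]
and \emph{live} otherwise.

\begin{prop}\label{prop:relations}
For every $n$ there are isomorphisms $J_x:B_x^{\fl x}\to B_{x-\lambda_n}^{-\fl x}$ such that the kernel of
\[
G^n=\sum_xG^n_x:\bigoplus_xB_x\To\HF(-Y_n)
\]
is spanned by the dead summands and the elements $b-J_xb$. For large $n$, the map $G^n$ is onto.
\end{prop}

We say that $J_x$ \emph{links} its source and target.

\begin{proof}
Let $n$ be large. By (\ref{eq:cone}), the $A^j_x$ with $j\ne\fl x$ map isomorphically to the dead summands, and no summand is dead for both reasons. The $A_x^{\fl x}$ give the links, which join disjoint pairs of live summands. So $v+h$ is injective, and its cokernel is as stated.

Now assume the description of the kernel at level $n+1$. If $j<\fl x$, then (\ref{eq:blowup}) shows that $G^n_x,G^n_{x+f},G^n_{x+2f},\dots$ agree on $B^j$ up to units. Only finitely many spin-c structures give nonzero maps, so all these restrictions vanish. If $j<-\fl{x+\lambda_n}$, the same argument applies to $G^n_x,G^n_{x-f},\dots$. So $G^n$ kills the dead summands.

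Let $P_n$ be the quotient of $\bigoplus B_x$ by the summands dead at level $n$. By (\ref{eq:blowup}) we have $FG^{n+1}=G^nT$, where
\[
T:P_{n+1}\To P_n,\qquad(Tb)_x=u_x(b_x-b_{x-f}).
\]
Fix $j$ and a coset of $\langle f\rangle$. The indices live at level $n+1$ form a possibly empty string $x_0,x_0+f,\dots,x_0+kf$. Those live at level $n$ form the same string with its first term removed. So $T$ is onto, and its kernel consists of the vectors which are constant along each string. By exactness, $G^{n+1}(\ker T)=\ker F$.

It follows that the kernel of $G^n$ on $P_n$ is the image under $T$ of the links at level $n+1$. Put $s=\fl x$. Modulo dead summands, $T$ maps $B^s_x$ to $B^s_x$ and maps $B^{-s}_{x-\lambda_{n+1}}$ to $B^{-s}_{x-\lambda_n}$, in each case by a unit. So these images are links at level $n$.
\end{proof}

Let $\Pi=\{x\in H:|\fl x|\le g\}$. For $x\in\Pi$, we call $B_x^{\fl x}$ the \emph{corner} at $x$.

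\begin{lem}\label{lem:survive}
Let $x\in\Pi$ and $s=\fl x$, and put $d_l=\fl{x+l\lambda_n}-(-1)^ls$. On the corner at $x$, the map $G^n_x$ is injective if $(d_l)$ is stable, and zero if it is unstable. If $(d_l)$ is neutral, $|s|=g$ and $K=\Z_2$, then it is injective.
\end{lem}

\begin{proof}
Let $C_l=B^{(-1)^ls}_{x+l\lambda_n}$. The summands $C_l$ and $C_{l-1}$ are linked when $d_l=0$, and no other links involve these summands. The summand $C_l$ is dead exactly when $d_l>0$ or $d_{l+1}<0$.

Suppose the sequence is not neutral, and let $\alpha<0<\beta$ be the indices closest to $0$ at which it is nonzero. The summands joined to $C_0$ by links form the chain $C_\alpha,\dots,C_{\beta-1}$. They are distinct, since a repetition would give $(d_l)$ a period smaller than $\beta-\alpha$. The chain contains a dead summand exactly when $d_\alpha>0$ or $d_\beta<0$, that is, when the sequence is unstable. Now apply proposition \ref{prop:relations}.

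In the neutral case the links form a cycle with no dead summand. If $|s|=g$ and $K=\Z_2$, then each summand is $\Z_2$ and each link is the identity. So the quotient is $\Z_2$.
\end{proof}

\subsection{Contact elements lie in corners}

\begin{lem}\label{lem:corner}
Let $n$ be large, depending only on $g$ and the slopes. If $c(\xi^n_\Gamma)\neq0$, then $c(\xi^n_\Gamma)=G^n_x(b)$ for some $x\in\Pi$ and some $b$ in the corner at $x$. Moreover $c(\xi^k_\Gamma)\doteq G^k_x(b)$ for all $k\le n$.
\end{lem}

\begin{proof}
Suppose $s=\fl x$ satisfies $|s|\le2n/3$. By proposition \ref{prop:relations}, $G^n_x$ is injective on $B^{\ge s}$, the map $G^n_{x-\lambda_n}$ is injective on $B^{\ge-s}$, and
\begin{equation}\label{eq:large}
\HF(-Y_n,[x])=G^n_x(B^{\ge s})\oplus G^n_{x-\lambda_n}(B^{>-s}).
\end{equation}
The element $c=c(\xi^n_\Gamma)$ lies in one spin-c structure. Represent it by $x$ with $|s|\le n/2+O(1)$, and write $c=G^n_x(b)+G^n_{x-\lambda_n}(b')$ as in (\ref{eq:large}).

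By (\ref{eq:blowup}), $Fc$ has components in three distinct spin-c structures $[x]$, $[x+f]$ and $[x-f]$ on $-Y_{n-1}$. The first is nonzero, by (\ref{eq:large}) at level $n-1$. Up to units, the other two are
\[
G^{n-1}_{x+f}(b)\qquad\text{and}\qquad G^{n-1}_{(x-f)-\lambda_{n-1}}(b').
\]
But $Fc$ is a contact element, so these two vanish. The two maps are injective on $B^{\ge s+1}$ and $B^{\ge-s+1}$ respectively, and the first kills $B^s$. Hence $b\in B^s$ and $b'=0$. As $b\ne0$, we have $x\in\Pi$.

The last statement follows from (\ref{eq:blowup}), since $B^s_{x+f}$ is dead at every level.
\end{proof}

For large $n$, the set $\Pi$ injects into $H/\langle\lambda_n\rangle$, so $x$ is determined by the spin-c structure of $\xi^n_\Gamma$. To compare these spin-c structures, put
\[
x(\Gamma,\zeta)=\tfrac12e(\Gamma)f+\sum a_if_i\in H .
\]
All our contact structures agree near the tori $\partial T_i$. Their relative Euler classes are dual to $e(\Gamma)f$ on $\Sigma^\circ\times S^1$ and to $(2a_i-q_i+1)f_i$ on $T_i$. Each of these pieces has torsion-free homology, so on each piece we may halve the difference of two Euler classes. This gives
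\begin{equation}\label{eq:difference}
\mathfrak s(\xi^n_{\Gamma,\zeta})-\mathfrak s(\xi^n_{\Gamma',\zeta'})=PD\big(x(\Gamma,\zeta)-x(\Gamma',\zeta')\big).
\end{equation}

\subsection{Large Euler number}

\begin{lem}\label{lem:torus}
On $Y_{1,3}$, with untwisted coefficients in any field, $\Phi$ is injective.
\end{lem}

\begin{proof}
We apply the preceding results to the circle bundles $Y_{1,n}$, so that $H=\Z$ and $\lambda_n=n$. We may assume $K$ is a prime field. By (\ref{eq:difference}), the three exterior degrees map to different spin-c structures on $Y_{1,3}$. So we can treat them separately.

If $\Gamma$ consists of two parallel curves in a primitive class $A$, then $\tau(\Gamma)=A$. The structure $\xi^0_\Gamma$ on $T^3$ is Stein fillable, so $c(\xi^n_\Gamma)\ne0$ for $n\ge0$. Every vector of $K^2$ is a multiple of a primitive class. Hence $\Phi$ is injective on $\Lambda^1$ for all $n\ge0$.

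For large $n$, the contact elements with $e(\Gamma)=0$ therefore span two dimensions in one spin-c structure. The corners at $\pm1$ have rank one, so these elements come from the corner at $0$. By lemma \ref{lem:corner}, on $-Y_{1,2}$ they lie in the spin-c structure $[0]$.

For the other degrees we use the surgery of Lisca--Stipsicz \cite[Proposition 2.6]{LS1}. The Borromean knot has a Legendrian representative with $tb=1$ in the standard contact structure on $Z=\#^2(S^1\times S^2)$. Contact $(+1)$-surgery on it gives a structure $\xi'$ on $Y_{1,2}$. The standard structure has invariant a generator $\theta$ of $B^{-1}$, so (F2) gives $c(\xi')=\sum_x\pm G^2_x(\theta)$. The only live summand $B^{-1}_x$ at level $2$ is the corner at $x=-1$. For this corner $d_1=0$, $d_2=4$ and $d_{-1}=-4$. By lemma \ref{lem:survive}, $c(\xi')$ is nonzero, and it lies in the spin-c structure $[1]$.

In particular $\xi'$ is tight. The surgery solid torus has meridian of slope $2$ and dividing curves of slope $1$. So it contains a boundary-parallel convex torus divided by two curves of slope $\infty$, that is, by two fibres \cite{Ho1}. A tight structure on $\Sigma^\circ\times S^1$ with this boundary condition is the invariant structure of some set of sutures \cite[section 4]{Ho2}. Hence $\xi'=\xi^2_\Gamma$ for some $\Gamma$. We have $\tau(\Gamma)\neq0$, and the spin-c structure excludes $e(\Gamma)=0$. So $e(\Gamma)=\pm2$.

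A diffeomorphism reversing the orientations of both base and fibre gives an example with the opposite sign of $e$. Thus $\Phi$ is nonzero on the lines $\Lambda^0$ and $\Lambda^2$ for $n=2$. By lemma \ref{lem:surgery}, the same holds for $n=3$.
\end{proof}

\begin{prop}\label{prop:largeinj}
Over any field, $\Phi$ is injective on $Y_n$ for all large $n$ and all $\zeta_i$.
\end{prop}

\begin{proof}
For $g\ge1$, the bundle $Y_{g,3g}$ is a fibre sum of $g$ copies of $Y_{1,3}$. By lemmas \ref{lem:sum} and \ref{lem:torus}, it has $4^g$ independent contact elements. For $g=0$, the standard structure on $Y_{0,1}=S^3$ gives one. By lemma \ref{lem:surgery}, $Y_n$ has $4^g$ independent contact elements for large $n$. This is the dimension of $\Lambda^*H_1(\Sigma;K)$.
\end{proof}

\subsection{Identifying the corner}

Put $x^*=\sum(q_i-1)f_i-x$. Then $\fl{x^*}=-\fl x$ for all $x\in H$. So this reflection preserves $\Pi$, and it replaces the sequence $(d_l)$ of lemma \ref{lem:survive} by $(-d_{-l})$. Stability, instability and neutrality are unaffected.

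\begin{lem}\label{lem:which}
In lemma \ref{lem:corner}, either $x=x(\Gamma,\zeta)$ for all $\Gamma$ and $\zeta$, or $x=x(\Gamma,\zeta)^*$ for all $\Gamma$ and $\zeta$.
\end{lem}

\begin{proof}
Our labelling of spin-c structures is affine, up to a global sign convention. By (\ref{eq:difference}), there is a fixed $y\in H$ such that the label of $\xi^n_{\Gamma,\zeta}$ is always $[y+x(\Gamma,\zeta)]$, or always $[y+x(\Gamma,\zeta)^*]$. When the invariant is nonzero, $x(\Gamma,\zeta)\in\Pi$ by lemma \ref{lem:tau}. So it suffices to show that $[y]=0$.

The set $\Pi$ has unique elements of least and greatest degree,
\[
x_-=-gf,\qquad x_+=gf+\sum(q_i-1)f_i ,
\]
and the reflection exchanges them. Both have the form $x(\Gamma,\zeta)$: take $\Gamma$ to be a contractible circle, and take the $\zeta_i$ to be universally tight with the appropriate sign. By proposition \ref{prop:largeinj}, both of these structures have nonzero invariant for large $n$.

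By lemma \ref{lem:corner}, there are $\pi_\pm\in\Pi$ with $y+x_\pm\equiv\pi_\pm$ modulo $\lambda_n$. For large $n$ this forces $\pi_+-\pi_-=x_+-x_-$ in $H$. Comparing degrees gives $\pi_\pm=x_\pm$, and so $[y]=0$.
\end{proof}

\section{The closed theory}\label{sec:final}

\subsection{Nontrivial local systems}

\begin{prop}\label{prop:twisted}
If $L$ is nontrivial, then $\Phi$ is injective.
\end{prop}

\begin{proof}
Here $g\ge1$ and $H_1(\Sigma;L)$ has dimension $2g-2$. So we must show that $\Phi$ has rank at least $4^{g-1}$. Represent $\rho$ by a cycle in $\Sigma^\circ\times S^1$. By lemma \ref{lem:surgery}, we may assume that $Y=Y_{g,n}$ is a circle bundle and that $r=1$.

We first reduce to a finite field. Let $\partial$ be the matrix of the Floer differential over $\Z[H_2(Y)]$. Let $C$ be a matrix whose columns are cycles representing the contact elements of the basic sutures of a quadrangulation of $\Sigma^\circ$. Then
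\[
\operatorname{rank}\Phi=\operatorname{rank}\rho(\partial\mid C)-\operatorname{rank}\rho(\partial).
\]
Take the subring of $K$ generated by the values of $\rho$. Adjoin the inverses of the nonzero minors of these two matrices, and of one nonzero element $\rho(A\times S^1)-1$. This ring is finitely generated, so its quotient by a maximal ideal is a finite field. Passing to that field preserves both ranks and keeps $L$ nontrivial.

Now $K^\times$ is cyclic. By Smith normal form, the holonomy of $L$ factors through a surjection $H_1(\Sigma)\to\Z$. It therefore has the form $A\mapsto t^{A\cdot b}$, for a nonseparating simple closed curve $b$ and some $t\ne1$.

Fix a cycle $\omega$ in $\Sigma^\circ\times S^1$ representing $\rho$. The character it induces on $Z=\#^{2g}(S^1\times S^2)$ is nontrivial, so $\HF(-Z)=0$ by (F3). By (F4) and (F2), each map $F:\HF(-Y_{g,k+1})\to\HF(-Y_{g,k})$ is an isomorphism preserving contact elements. So the rank of $\Phi$ is independent of the Euler number. At Euler number $1$ the character is determined by $L$, so the rank depends only on $L$. We may thus take $n=3(g-1)$, and take $\omega$ to be the horizontal curve $b$ with weight $t$.

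Write $Y_{g,n}$ as a fibre sum of $Y_{1,0}=T^3$, containing $b$, and $g-1$ untwisted copies of $Y_{1,3}$. On the first torus, take two parallel sutures each meeting $b$ once. The resulting contact structure has Stein filling $T^2\times D^2$, in which $b$ bounds a disc. So the character extends over the filling, and the contact element is nonzero by (F2). Each other summand has four independent contact elements, by lemma \ref{lem:torus}. Lemma \ref{lem:sum} now gives $4^{g-1}$ independent contact elements on $Y_{g,n}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{thm:main}]
Proposition \ref{prop:Phi} constructs $\Phi$, and proposition \ref{prop:twisted} gives (i).

For (ii), fix $e$ and put $x=\frac e2f+\sum a_if_i$. Then
\[
\fl{x+l\lambda_0}-(-1)^l\fl x=\sum_i\left\lfloor\frac{a_i+lp_i}{q_i}\right\rfloor+\frac{1-(-1)^l}{2}\,e ,
\]
which is the sequence (\ref{eq:d}). Take $n$ large, and replace $x$ by $x^*$ if the second case of lemma \ref{lem:which} holds. By lemmas \ref{lem:corner} and \ref{lem:which}, each $\Gamma$ with $e(\Gamma)=e$ has an element $b_\Gamma$ in the corner at $x$ with
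\[
c(\xi^n_\Gamma)\doteq G^n_x(b_\Gamma),\qquad c(\xi_\Gamma)\doteq G^0_x(b_\Gamma).
\]
(If $c(\xi^n_\Gamma)=0$, take $b_\Gamma=0$ and use (F2).)

If $e$ is unstable, lemma \ref{lem:survive} shows that all these $c(\xi_\Gamma)$ vanish. This argument also applies to $K=\Z$. If $e$ is stable, then $G^0_x$ is injective on the corner. By proposition \ref{prop:largeinj}, the $b_\Gamma$ span a space of dimension $\dim\Lambda^{g-e/2}$. Hence so do the $c(\xi_\Gamma)$, and $\Phi$ is injective on $\Lambda^{g-e/2}$.

For (iii), the surfaces $R_\pm$ are connected. We can therefore write $(\Sigma,\Gamma)=(\Sigma',\Gamma')\#(\Sigma'',\Gamma'')$, where $\Sigma'$ has genus $|e|/2$, the curve $\Gamma'$ bounds a disc, and $\Gamma''$ divides $\Sigma''$ into two copies of a connected surface $R$. Since $c(\xi_\Gamma)$ depends only on $\tau(\Gamma)$, we may isotope $\Gamma$ so that all the $D_i$ lie in $\Sigma'$. Then $Y$ is the fibre sum of a manifold $Y'$ over $\Sigma'$ with $\Sigma''\times S^1$.

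On $Y'$ the sequence (\ref{eq:d}) is unchanged, and $|e|/2$ equals the genus. By proposition \ref{prop:largeinj} we have $b_{\Gamma'}\ne0$, so $c(\xi_{\Gamma'})\ne0$ by the neutral case of lemma \ref{lem:survive}. The structure $\xi_{\Gamma''}$ is Stein filled by the product of $R$ with an annulus, so its invariant is also nonzero. Lemma \ref{lem:sum} gives $c(\xi_\Gamma)\ne0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:main}]
Part (i), and part (ii) over $\Z_2$, follow from theorem \ref{thm:main} and lemma \ref{lem:tau}. The vanishing statements were also proved over $\Z$, and nonvanishing over $\Z$ follows by reduction mod 2.

On a circle bundle of Euler number $n$ we have $d_{\pm1}=e\pm n$ and $d_{\pm2}=\pm2n$. If $n<|e|$, then $d_1<0$ or $d_{-1}>0$, so $e$ is unstable. If $n\ge|e|$ and $n>0$, then $e$ is stable. If $n=e=0$, it is neutral.
\end{proof}

\end{document}
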